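\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Derived invariance of quasi-Albanese varieties}
\author{Claude}
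\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ and $V$ be smooth quasi-projective varieties, of any dimension, with equivalent derived categories. We construct an algebraic correspondence, proper over both, which identifies their first rational cohomology groups globally, with compact supports and at infinity. Hence the logarithmic irregularity and the isogeny class of the quasi-Albanese variety are derived invariants. The proof is local, so it also applies to singular fibers and to pluricanonical base loci. We show that $U$ and $V$ need not have derived equivalent smooth projective models.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
All varieties are irreducible and defined over $\C$, and cohomology has rational coefficients unless others are indicated. We write $D(U)$ for the bounded derived category of coherent sheaves on $U$; equivalences are exact and $\C$-linear. The cohomology at infinity of $U$ is $H^k(\partial U)=\varinjlim H^k(U\setminus K)$, where $K$ runs over the compact subsets. Our aim is the following result.

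\begin{theorem}\label{t-main}
Let $U$ and $V$ be smooth quasi-projective varieties with $D(U)\simeq D(V)$. Then there is an algebraic correspondence with rational coefficients, proper over $U$ and over $V$, which induces isomorphisms of mixed Hodge structures
$$H^1(U)\cong H^1(V),\qquad H^1_c(U)\cong H^1_c(V)$$
and an isomorphism $H^1(\partial U)\cong H^1(\partial V)$.
\end{theorem}

Orlov conjectured that derived equivalent smooth projective varieties have isomorphic rational motives \cite{Orlov05}. The Hodge theoretic form of this problem makes equally good sense for open varieties, and \eqref{t-main} solves it in degree $1$ and, by duality, in degree $2\dim U-1$. We make no claim about the intermediate degrees.

The first application concerns the basic invariants of Iitaka's theory of open varieties. Write $U=X\setminus D$, with $X$ smooth projective and $D$ a simple normal crossing divisor. The {\it logarithmic irregularity} of $U$ is $\bar q(U)=h^0(X,\Omega^1_X(\log D))$, and its {\it quasi-Albanese variety} is the semi-abelian variety $\Alb(U)=H^0(X,\Omega^1_X(\log D))^*/H_1(U,\Z)$ (cf. \cite{Iitaka76}, \cite{Fujino24}).

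\begin{corollary}\label{c-alb}
Let $U$ and $V$ be as in \eqref{t-main}. Then $\Alb(U)$ and $\Alb(V)$ are isogenous. In particular $\bar q(U)=\bar q(V)$, and smooth compactifications of $U$ and $V$ have the same irregularity.
\end{corollary}

There is also a version over a base. It requires no smoothness, flatness or properness of the morphisms.

\begin{corollary}\label{c-rel}
Let $f:U\to S$ and $g:V\to S$ be morphisms of varieties, with $U$ and $V$ smooth and quasi-projective. Assume that there is an equivalence $D(V)\simeq D(U)$ whose kernel is set theoretically supported on $U\times_SV$. Then $R^1f_*\Q\cong R^1g_*\Q$. If $f$ and $g$ are proper, then $H^1(f^{-1}(s))\cong H^1(g^{-1}(s))$ for every $s\in S$.
\end{corollary}

The method gives information about projective varieties as well. An equivalence between smooth projective varieties $X$ and $Y$ induces isomorphisms $H^0(X,mK_X)\cong H^0(Y,mK_Y)$ for $m\in\Z$ (cf. \cite{Orlov03}), which we denote by $\sigma\mapsto\sigma'$.

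\begin{corollary}\label{c-base}
Let $X$ and $Y$ be derived equivalent smooth projective varieties. Let $A\subset X$ be the common zero set of sections $\sigma_j\in H^0(X,m_jK_X)$, and $B\subset Y$ that of the $\sigma'_j$. Then $H^1(A)\cong H^1(B)$ and $H^1(X\setminus A)\cong H^1(Y\setminus B)$. In particular the base loci of $|mK_X|$ and $|mK_Y|$ have the same first Betti number.
\end{corollary}

One might hope to obtain \eqref{t-main} by extending the equivalence to smooth compactifications. This is impossible in general.

\begin{theorem}\label{t-ex}
There are smooth quasi-projective threefolds $U$ and $V$ with $D(U)\simeq D(V)$, such that $D(X)\not\simeq D(Y)$ whenever $X$ and $Y$ are smooth projective varieties birational to $U$ and $V$.
\end{theorem}

\begin{rmk}
For projective varieties \eqref{c-alb} is the theorem of Popa and Schnell \cite{PS11}, which was extended to other fields in the appendix to \cite{Honigs18}. Their proof starts from Rouquier's isomorphism between the groups $\Aut^0\times\Pic^0$ \cite{Rouquier11}. So does the later work on the Albanese map in \cite{Lombardi14}, \cite{CP19}, \cite{CLP23} and \cite{LO22}. For recent progress on Hodge numbers of smooth projective and of singular proper varieties see \cite{Abuaf26} and \cite{Konovalov26}.

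Several of our ideas have a source in this literature. The use of line bundles on one variety to move points of the other is Rouquier's. Proving an inequality and concluding by symmetry is the strategy of \cite{PS11}. Our matching classes are a topological counterpart of the Rouquier-stable line bundles of \cite{CLP23}. Taking determinants of the cohomology sheaves of the kernel is a device of Kawamata \cite{Kawamata02}. The difference is that we use no automorphism groups, and only Picard groups of the compact supports of point objects. For this reason the argument works on analytic open subsets.
\end{rmk}

Let us describe the proof. An equivalence sends a point $y\in V$ to a complex $P_y$ with compact support $W_y\subset U$. In Section 3 we twist $P_y$ by line bundles on a thickening of $W_y$. This moves $y$ inside a compact subset of $V$ on which $K_V$ is numerically trivial.

Now let $a$ be a class of degree $1$ on an open subset of $U$. There are two cases. Suppose that $a$ vanishes on a resolution of a very general $W_y$. Then the flat line bundles defined by $a$ could only move $y$ along rational curves, so they do not move it at all. In Section 4 we deduce that $a$ agrees, on the support of the kernel, with a class coming from $V$.

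If $a$ does not vanish there, we apply a correspondence built from the first Chern classes of the cohomology sheaves of the kernel. In Section 5 we use the Hodge--Riemann relations to see that the resulting class on $V$ is nonzero along the set in which $y$ moves. A general linear combination of the two constructions is an isomorphism; this is the local theorem \eqref{t-local} of Section 6.

Section 7 contains the proofs of \eqref{t-main} and its corollaries, and Section 8 that of \eqref{t-ex}.

\section{Preliminaries}
We refer to \cite{Huybrechts06} for Fourier--Mukai functors. Functors applied to complexes are derived, and points are closed points. The letters $p$ and $q$ denote the projections of $U\times V$, and also the induced maps to $U$ and $V$ from any space over $U\times V$. Open subsets called $U'$, $V'$, $U_i$ or $V_i$ are open in the analytic topology.

\begin{lemma}\label{l-det}
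Let $T$ be a complex manifold and $E$ a bounded complex with coherent cohomology and $\Supp E=T$. If $L$ and $M$ are line bundles with $E\otimes L\cong E\otimes M$, then $c_1(L)=c_1(M)$ in $H^2(T)$.
\end{lemma}
\begin{proof}
On each connected component some cohomology sheaf of $E$ has rank $r>0$. Taking its determinant gives $L^{r}\cong M^{r}$ there.
\end{proof}

\subsection{Kernels}
Let $U$ and $V$ be smooth quasi-projective varieties with $D(V)\simeq D(U)$. By \cite[\S 9]{LO10} there is $P\in D(U\times V)$ such that $\Phi=p_*(P\otimes q^*(-))$ is an equivalence $D(V)\to D(U)$. By \cite[8.9]{Toen07} there is an inverse kernel $Q$, that is, both convolutions of $P$ and $Q$ are structure sheaves of diagonals.

Consequently, for any smooth variety $T$, the two kernels give inverse equivalences between the quasi-coherent derived categories of $V\times T$ and $U\times T$, compatible with base change in $T$. These preserve compact objects, so $D(V\times T)\simeq D(U\times T)$. In particular $Q\in D(U\times V)$.

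We fix $P$ and $Q$ and put $W=\Supp P$. For $x\in U$ and $y\in V$ we let
$$P_y=\Phi(\cO_y),\qquad Q_x=\Phi^{-1}(\cO_x),$$
and we denote by $W_y\subset U$ and $W^x\subset V$ the reduced fibers of $W$.

\begin{lemma}\label{l-kernel}
With this notation:
\begin{enumerate}
\item $W_y=\Supp P_y$ and $W^x=\Supp Q_x$, and these sets are nonempty and connected;
\item $W$ is proper over $U$ and over $V$;
\item $U$ and $V$ have the same dimension $n$, and $K_V\cdot C=0$ for every complete curve $C\subset W^x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Supports commute with derived pull back, so $W_y=\Supp P_y$. Since $\Hom^*(Q_x,\cO_y)=\Hom^*(\cO_x,P_y)$, we have $\Supp Q=W$. The endomorphism rings of $P_y$ and $Q_x$ are equal to $\C$, and (1) follows.

The category $D(U\times V)$ is classically generated by exterior products of line bundles. Hence $p_*(P\otimes F)$ has coherent cohomology for all $F\in D(U\times V)$. Suppose that $W\to U$ is not proper. Then there are a smooth affine curve $C$ and a finite morphism $\nu:C\to W$ such that the affine morphism $p:C\to U$ is not finite. Some cohomology sheaf of $\nu^*P$ has positive rank, and therefore contains a copy of $\cO_C$. Taking $F=\nu_*\cO_C$ we find that $p_*\cO_C$ is coherent, a contradiction. The same argument applies to $Q$, and (2) follows.

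By (2), $\Phi$ preserves the subcategories of objects with proper support. Their Serre functors are given by the shifted canonical bundles, so $Q_x\otimes\omega_V[\dim V]\cong Q_x[\dim U]$. Thus the dimensions agree. Applying \eqref{l-det} on the normalization of $C$ gives the rest of (3).
\end{proof}

For $U'\subset U$ and $V'\subset V$ we put
$$U'^\sharp=\{y\in V\mid W_y\subset U'\},\qquad V'^\sharp=\{x\in U\mid W^x\subset V'\}.$$
These sets are open by (\ref{l-kernel}.2).

\subsection{Picard schemes}
Let $Y$ be a connected projective scheme, possibly non-reduced. Then $\Pic^0(Y)$ is a connected commutative algebraic group, whose group of points is $H^1(Y,\cO_Y)/H^1(Y,\Z)$. We recall two standard facts.

\begin{lemma}\label{l-pic}
\begin{enumerate}
\item If $Z\to Y$ is a surjective morphism of projective schemes, then the kernel of $\Pic^0(Y)\to\Pic^0(Z)$ is affine.
\item Let $\Omega\subset\Pic^0(Y)$ be a nonempty affine open subset. There is a Poincar\'e bundle $\cL$ on $Y\times\Omega$. The K\"unneth component of $c_1(\cL)$ in $H^1(Y)\otimes H^1(\Omega)$ is $\sum e_j\otimes\epsilon_j$, where the $e_j$ form a basis of $H^1(Y)$ and the $\epsilon_j$ are linearly independent.
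\end{enumerate}
\end{lemma}
\begin{proof}
For (1) see \cite[XII, 1.5]{SGA6}. The obstruction to the existence of $\cL$ lies in the second \'etale cohomology of $\Omega$ with values in the unit group of $H^0(Y,\cO_Y)$. This group is the product of $\mathbb G_m$ and a vector group. The first component of the obstruction vanishes because $Y$ has a point, and the second because $\Omega$ is affine. By the exponential sequence, the slant product with $c_1(\cL)$ is, up to sign, the natural map
$$H_1(\Omega,\Z)\to H_1(\Pic^0(Y),\Z)=H^1(Y,\Z).$$
It is surjective, as $\Omega$ is Zariski open in a smooth variety. This proves (2).
\end{proof}

\subsection{Correspondences}
A {\it correspondence} will mean a finite sum $\Gamma$ of pairs $(Z,\gamma)$. Here $Z$ is a smooth variety of dimension $n+d$, proper over $W$, and $\gamma\in H^{2d}(Z)$ is the class of an algebraic cycle with rational coefficients. For every $U'\subset U$ it defines maps
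$$\Gamma_*:H^k(U')\to H^k(U'^\sharp),\qquad \Gamma_*a=\sum q_*(p^*a\cup\gamma).$$
The Gysin map $q_*$ comes from a morphism $Rq_*\Q_Z[2d]\to\Q_V$. Hence $\Gamma$ also gives maps $H^k(U,U')\to H^k(V,U'^\sharp)$, and all these maps are compatible with restrictions and with the long exact sequences of pairs. On $H^k(U)$ and on $H^k_c(U)=\varinjlim H^k(U,U\setminus K)$ they are morphisms of mixed Hodge structures (cf. \cite{Deligne74}).

\section{Twists of point objects}
In this section we produce morphisms from Picard schemes to $V$, and then define the two correspondences used in the proof.

\begin{lemma}\label{l-open}
Let $T$ be a smooth variety, $0\in T$ and $F\in D(U\times T)$. Assume that $\Supp F$ is proper over $T$ and that $F|_{U\times\{0\}}\cong P_y$. After shrinking $T$ around $0$, there is a morphism $\phi:T\to V$ with $\phi(0)=y$ and $F\cong(1\times\phi)^*P$.
\end{lemma}
\begin{proof}
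Let $F'\in D(V\times T)$ correspond to $F$. Its support is proper over $T$, and its restriction over $0$ is $\cO_y$. So we may assume that its support is finite over $T$. The direct image of $F'$ on $T$ is a perfect complex whose fiber at $0$ is $\C$, and we may assume that it is $\cO_T$. Direct image is exact and faithful on sheaves with support finite over $T$. Therefore $F'$ is the structure sheaf of the graph of a morphism $\phi$.
\end{proof}

Given $y\in V$, we choose a projective subscheme $i:Y\hookrightarrow U$ with support $W_y$ and $E\in D(Y)$ with $P_y\cong i_*E$ (cf. \cite[7.40]{Rouquier08}).

\begin{corollary}\label{c-orbit}
There are an affine neighborhood $\Omega$ of $0\in\Pic^0(Y)$, a Poincar\'e bundle $\cL$ on $Y\times\Omega$ and a morphism $\phi:\Omega\to V$ such that $\phi(0)=y$ and
$$(1\times\phi)^*P\cong(i\times1)_*({\rm pr}_Y^*E\otimes\cL).$$
In particular $W_{\phi(t)}=W_y$ for all $t\in\Omega$, and $\phi(\Omega)\subset W^x$ for all $x\in W_y$.
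\end{corollary}
\begin{proof}
Apply \eqref{l-open} to the right hand side.
\end{proof}

Let $W^{(1)},\dots,W^{(s)}$ be the irreducible components of $W$ which dominate $V$, and write $\dim W^{(\alpha)}=n+d_\alpha$. They need not dominate $U$. For each $\alpha$ we choose a cohomology sheaf $\cF_\alpha$ of $P$ whose support contains $W^{(\alpha)}$. We also choose a projective resolution $Z_\alpha\to W^{(\alpha)}$ on which the pull back of the sheaf $\cF_\alpha$, modulo torsion, is a vector bundle $\cE_\alpha$. Let $r_\alpha>0$ be its rank, and put $Z=\bigsqcup Z_\alpha$.

We fix a dense Zariski open subset $V^\circ\subset V$ over which the following hold:
\begin{enumerate}
\item[$\bullet$] $W$ is the union of the $W^{(\alpha)}$, and $Z\to V$ is smooth;
\item[$\bullet$] the cohomology sheaves of $P$ are flat over $V$;
\item[$\bullet$] each connected component of a fiber $Z_{\alpha,y}$ maps birationally onto an irreducible component of $W_y$, at whose general point the fiber of $\cF_\alpha$ has dimension $r_\alpha$.
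\end{enumerate}
Thus $Z_y\to W_y$ is a resolution for $y\in V^\circ$. We call $y\in V^\circ$ {\it very general} if $K_V\cdot C<0$ for every complete rational curve $C\subset V$ through $y$. By \cite[II.3.11]{Kollar96} this excludes only a countable union of proper subvarieties. So very general points are dense in the analytic topology.

Let $\theta\in H^2(U)$ be the class of a very ample line bundle; we use the same letter for its pull backs. The number $e=\int_{Z_{1,y}}\theta^{d_1}$, where $y\in V^\circ$, is positive. We define
$$\Gamma_0=\Big(Z_1,\frac1e\,\theta^{d_1}\Big),\qquad
\Gamma_1=\sum_{d_\alpha>0}\big(Z_\alpha,\ c_1(\cE_\alpha)\,\theta^{d_\alpha-1}\big).$$

\begin{rmk}
Both are needed. For the identity functor $\Gamma_1=0$. For the Poincar\'e bundle of an abelian variety, $\Gamma_0$ acts as zero on $H^1$.
\end{rmk}

\section{Descent of flat line bundles}
Here we treat the classes which vanish on the varieties $Z_y$.

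\begin{defn}\label{d-match}
Classes $a\in H^1(U')$ and $b\in H^1(V')$ {\it match} if, for every smooth variety $T$ and every morphism $T\to W$, we have $p^*a=q^*b$ on the open subset $p^{-1}(U')\cap q^{-1}(V')$ of $T$.
\end{defn}

\begin{proposition}\label{p-match}
Let $V'\subset U'^\sharp$ and $a\in H^1(U',\Z)$. Assume that $a$ pulls back to zero on $Z_y$ for every very general $y\in V'$. Then $a$ matches a class $b\in H^1(V')$.
\end{proposition}
\begin{proof}
Represent $a$ by an integral \v Cech cocycle $(a_{jk})$. The transition functions $t^{a_{jk}}$ define a holomorphic line bundle $L$ on $U'\times\C^*$. We have $c_1(L)=a\times\tau$ for a generator $\tau$ of $H^1(\C^*,\Z)$. The restrictions $L_t$ to $U'\times\{t\}$ satisfy $L_{tt'}=L_t\otimes L_{t'}$.

Let $y\in V'$, and use the notation of \eqref{c-orbit}. The map $h(t)=L_t|_Y$ is a holomorphic homomorphism $\C^*\to\Pic^0(Y)$. The complex $P_y\otimes L_t$ is the analytification of $i_*(E\otimes L_t|_Y)$. By GAGA, morphisms between such compactly supported complexes may be computed algebraically or analytically. For $t$ near $1$ we have
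\begin{equation}\tag{$*$}
P_y\otimes L_t\cong P_{\phi(h(t))}.
\end{equation}

\smallskip
\noindent{\bf Step 1:} {\it If $y$ is very general, then $P_y\otimes L_t\cong P_y$ for all $t$.}

By assumption $L_t$ is trivial on $Z_y$. So $h$ takes values in the identity component $G$ of the kernel of $\Pic^0(Y)\to\Pic^0(Z_y)$. By (\ref{l-pic}.1) we have $G\cong\mathbb G_a^k\times\mathbb G_m^l$, which is an open subset of an affine space.

Suppose that $\phi$ is not constant on $G\cap\Omega$. Then it is not constant on some line through the identity. Take $x\in W_y$. As $\phi(\Omega)$ lies in the projective set $W^x$, we obtain a complete rational curve $C\subset W^x$ through $y$. By (\ref{l-kernel}.3) we have $K_V\cdot C=0$, contrary to the choice of $y$.

So $(*)$ gives $P_y\otimes L_t\cong P_y$ for $t$ near $1$. The values of $t$ with this property form a subgroup, which must then be $\C^*$.

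\smallskip
\noindent{\bf Step 2:} {\it The same holds for every $y\in V'$.}

Let $\pi:U'\times V'\times\C^*\to V'\times\C^*$ be the projection and put
$$\cR=R\pi_*R\mathcal Hom(P,P\otimes L).$$
Since $V'\subset U'^\sharp$, the support of $P$ in the source of $\pi$ is proper over the target. By Grauert's theorem $\cR$ is a perfect complex. Its derived fiber at $(y,t)$ is $R\Hom(P_y,P_y\otimes L_t)$. By Step 1 and semicontinuity, $\Hom(P_y,P_y\otimes L_t)\ne0$ for all $(y,t)$.

Fix $y$. For $t$ near $1$ this says, by $(*)$, that $\Hom(\cO_y,\cO_{\phi(h(t))})\neq0$. Hence $\phi(h(t))=y$, and we conclude as in Step 1.

\smallskip
\noindent{\bf Step 3:} {\it Construction of $b$.}

The cohomology groups of the derived fibers of $\cR$ are now isomorphic to ${\rm Ext}^k(\cO_y,\cO_y)$, so their dimensions are constant. Hence the cohomology sheaves of $\cR$ are locally free and commute with base change. They vanish in negative degrees, and $M=\cH^0(\cR)$ is a line bundle.

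The natural map $M\to\cR$ is adjoint to a map $P\otimes\pi^*M\to P\otimes L$. Over each $(y,t)$ this is a nonzero map between two copies of $P_y$, and so an isomorphism. Its cone has zero derived fibers, and therefore
$$P\otimes\pi^*M\cong P\otimes L.$$

Let $b\times\tau$ be the component of $c_1(M)$ in $H^1(V')\otimes H^1(\C^*)$. Given $T\to W$ as in \eqref{d-match}, pull the last isomorphism back to $q^{-1}(V')\times\C^*\subset T\times\C^*$. The pull back of $P$ has full support. By \eqref{l-det} the pull backs of $c_1(L)$ and $c_1(M)$ agree, and so $p^*a=q^*b$.
\end{proof}

\section{Non-vanishing along Picard orbits}
We turn to the classes which do not vanish on $Z_y$.

\begin{proposition}\label{p-nonzero}
Let $a\in H^1(U')$ and $y\in U'^\sharp\cap V^\circ$, and assume that the pull back of $a$ to $Z_y$ is nonzero. Let $\phi:\Omega\to U'^\sharp$ be the map of \eqref{c-orbit}. Then $\phi^*\Gamma_{1*}a\ne0$ in $H^1(\Omega)$.
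\end{proposition}
\begin{proof}
We may shrink $\Omega$, and so assume that $\phi(\Omega)\subset V^\circ$. Put $T_\alpha=Z_\alpha\times_V\Omega$. The projection $\psi:T_\alpha\to\Omega$ is smooth and proper, and $p:T_\alpha\to U$ factors through $W_y$. Integration along the fibers of a smooth proper map commutes with base change, so
$$\phi^*\Gamma_{1*}a=\sum_{d_\alpha>0}\psi_*\big(p^*a\cup c_1(\cE_\alpha)\cup\theta^{d_\alpha-1}\big).$$

We first show that $c_1(\cE_\alpha)$ may be replaced by $r_\alpha c_1(\cL)$ in this formula. Let $\cF_\alpha=\cH^k(P)$ and put $\cG=\cH^k(E)$. The cohomology sheaves of $P$ are flat over $V^\circ$, so \eqref{c-orbit} gives
$$(1\times\phi)^*\cF_\alpha\cong(i\times1)_*({\rm pr}_Y^*\cG\otimes\cL).$$
Thus on $T_\alpha$ the bundle $\cE_\alpha\otimes\cL^{-1}$ is a quotient of the sheaf $p^*\cG$. It defines a morphism $\rho$ from $T_\alpha$ to the Grassmannian of rank $r_\alpha$ quotients of $\cG|_{W_y}$, which is projective over $W_y$. If $\xi$ is the first Chern class of the universal quotient, then on $T_\alpha$
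$$c_1(\cE_\alpha)=\rho^*\xi+r_\alpha c_1(\cL).$$

Let $T$ be a connected component of $T_\alpha$. It surjects onto $\Omega$, so it contains a component of $Z_{\alpha,y}$. Since $p(T)$ is irreducible, it is an irreducible component of $W_y$, of dimension $d_\alpha$. At its general point the fiber of $\cG$ has dimension $r_\alpha$, so the fiber of the Grassmannian is one point. Hence the closure of $\rho(T)$ has dimension $d_\alpha$. The class $p^*a\cup\rho^*\xi\cup\theta^{d_\alpha-1}$ is pulled back from this closure and has degree $2d_\alpha+1$. It therefore vanishes, as required.

Next we decompose $c_1(\cL)$ by the K\"unneth formula. The component in $H^2(Y)$ contributes nothing, again because $\dim p(T)=d_\alpha$. Neither does the component in $H^2(\Omega)$, because $\psi_*$ kills classes of degree $2d_\alpha-1$. For $u,v\in H^1(Z_y)$ put
$$\langle u,v\rangle=\sum_{d_\alpha>0}r_\alpha\int_{Z_{\alpha,y}}u\cup v\cup\theta^{d_\alpha-1}.$$
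In the notation of (\ref{l-pic}.2) we are left with
$$\phi^*\Gamma_{1*}a=\sum_j\langle p^*a,p^*e_j\rangle\,\epsilon_j.$$

On each component of $Z_y$ the class $\theta$ is represented by a semipositive form which is positive on a dense open set. So $\sqrt{-1}\,\langle\eta,\bar\eta\rangle>0$ for every nonzero holomorphic $1$-form $\eta$ on $Z_y$. That is, $\langle\ ,\ \rangle$ is a polarization of $H^1(Z_y)$.

The classes $p^*e_j$ span the image of $H^1(W_y)\to H^1(Z_y)$. This image is a Hodge substructure by \cite{Deligne74}, so the polarization is nondegenerate on it. It contains the nonzero class $p^*a$. Hence some $\langle p^*a,p^*e_j\rangle$ is nonzero. As the $\epsilon_j$ are linearly independent, the proposition follows.
\end{proof}

\section{Local comparison theorem}
We now combine the last two sections.

\begin{defn}\label{d-linked}
Let $U_1\supset U_2\supset\cdots$ and $V_1\supset V_2\supset\cdots$ be semi-algebraic open subsets of $U$ and $V$. Put $H^k(U_\bullet)=\varinjlim H^k(U_i)$, and similarly for $V_\bullet$. We say that $U_\bullet$ and $V_\bullet$ are {\it linked} if
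\begin{enumerate}
\item for each $i$ there is a $j$ with $V_j\subset U_i^\sharp$ and $U_j\subset V_i^\sharp$, and
\item $H^k(U_\bullet)$ and $H^k(V_\bullet)$ are finite dimensional for $k=0,1$.
\end{enumerate}
\end{defn}

By (1), a correspondence induces maps $H^k(U_\bullet)\to H^k(V_\bullet)$.

\begin{theorem}\label{t-local}
Let $U_\bullet$ and $V_\bullet$ be linked. For all but finitely many $\lambda\in\Q$, the correspondence $\Gamma_0+\lambda\Gamma_1$ induces isomorphisms $H^k(U_\bullet)\to H^k(V_\bullet)$ for $k=0,1$.
\end{theorem}
\begin{proof}
Everything in Sections 3--5 applies with $U$ and $V$ exchanged and $P$ replaced by $Q$. Let $\Gamma_0'$ be the resulting analogue of $\Gamma_0$.

A locally constant function $u$ on $U_i$ is constant on the connected set $W_y$ for $y\in U_i^\sharp$, and this constant is the value of $\Gamma_{0*}u$ at $y$. It follows that $\Gamma_0$ and $\Gamma'_0$ induce inverse isomorphisms on $H^0$. This settles the case $k=0$.

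Let $N_U\subset H^1(U_\bullet)$ be the subspace of classes represented by some $a\in H^1(U_i)$ which matches a class $b\in H^1(V_i)$. Define $N_V\subset H^1(V_\bullet)$ in the same way. If $a$ matches $b$, then the projection formula gives $\Gamma_{0*}a=b$ and $\Gamma'_{0*}b=a$ in the limit. So $\Gamma_{0*}$ restricts to an isomorphism $N_U\to N_V$.

We claim that
\begin{equation}\tag{$**$}
\Gamma_{1*}^{-1}(N_V)\subset N_U.
\end{equation}
Let $a\in H^1(U_i)$ and $b=\Gamma_{1*}a\in H^1(U_i^\sharp)$, and suppose that the class of $b$ lies in $N_V$. Then there is $j\ge i$ such that $V_j\subset U_i^\sharp$ and $b|_{V_j}$ matches a class on $U_j$. Choose $m\geq l\ge j$ with $U_l\subset V_j^\sharp$ and $V_m\subset U_l^\sharp$.

Take $y\in V_m\cap V^\circ$ and $x\in W_y$. Then $x\in U_l$, so the map $\phi$ of \eqref{c-orbit} satisfies $\phi(\Omega)\subset W^x\subset V_j$. We apply \eqref{d-match} to the morphism $(x,\phi):\Omega\to W$. Its first component is constant, and hence $\phi^*b=0$. By \eqref{p-nonzero}, $a$ pulls back to zero on $Z_y$. A multiple of $a$ is integral, since $U_i$ is semi-algebraic. So \eqref{p-match} shows that $a$ matches a class on $V_m$. This proves $(**)$.

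From $(**)$ we get
$$\dim H^1(U_\bullet)/N_U\le\dim H^1(U_\bullet)/\Gamma_{1*}^{-1}(N_V)\le\dim H^1(V_\bullet)/N_V.$$
By symmetry the two outer terms are equal. Therefore $\Gamma_{1*}^{-1}(N_V)=N_U$, and $\Gamma_{1*}$ induces an isomorphism $H^1(U_\bullet)/N_U\to H^1(V_\bullet)/N_V$.

Thus $\Gamma_{0*}+\lambda\Gamma_{1*}$ maps $N_U$ to $N_V$. Its determinant on these subspaces is a polynomial in $\lambda$ with nonzero constant term. Its determinant on the quotients is a polynomial whose leading coefficient is the determinant of $\Gamma_{1*}$ there. Each has finitely many roots.
\end{proof}

\section{Proof of Corollaries}
\begin{proof}[Proof of \eqref{t-main}]
We apply \eqref{t-local} twice, with the same $\lambda$. First take $U_i=U$ and $V_i=V$. Next take the complements of exhausting sequences of compact semi-algebraic subsets. These are linked: for a compact $K\subset U$, the complement of $(U\setminus K)^\sharp$ is the compact set $q(W\cap p^{-1}(K))$, and similarly for $V$.

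So $\Gamma_0+\lambda\Gamma_1$ induces isomorphisms on the four outer terms of the exact sequence
$$H^0(U)\to H^0(\partial U)\to H^1_c(U)\to H^1(U)\to H^1(\partial U).$$
By the five lemma it does so on the middle term. A bijective morphism of mixed Hodge structures is an isomorphism.
\end{proof}

\begin{proof}[Proof of \eqref{c-alb}]
We have $H^0(X,\Omega^1_X(\log D))=F^1H^1(U,\C)$. A multiple of the isomorphism in \eqref{t-main} is integral, and its transpose defines an isogeny $\Alb(V)\to\Alb(U)$. Finally $H^1(X)$ is the part of weight one of $H^1(U)$.
\end{proof}

\begin{proof}[Proof of \eqref{c-rel}]
For every analytic open set $S'\subset S$ we have $g^{-1}(S')\subset f^{-1}(S')^\sharp$, and symmetrically. So $\Gamma_0+\lambda\Gamma_1$ defines a morphism of sheaves $R^1f_*\Q\to R^1g_*\Q$.

The sheaves $R^kf_*\Q$ and $R^kg_*\Q$ are constructible. Hence the preimages of a decreasing basis of semi-algebraic neighborhoods of $s\in S$ are linked. By \eqref{t-local}, our morphism is bijective on the stalks at $s$ for all but finitely many $\lambda$. Choose a finite stratification of $S$ with connected strata on which both sheaves are locally constant. Any $\lambda$ that works at one point of each stratum works everywhere. The last assertion follows by proper base change.
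\end{proof}

For the remaining proofs we recall how the kernel interacts with pluricanonical sections. Let $P\in D(X\times Y)$ define an equivalence of smooth projective varieties. There are isomorphisms $P\otimes p^*\omega_X^m\cong P\otimes q^*\omega_Y^m$ which identify the maps from $P$ given by multiplication by $\sigma$ and by $\sigma'$ (cf. \cite{Orlov03}, \cite[\S 4]{Toda06} or \cite[\S 3]{LO22}). Comparing the supports of their cones, we get
\begin{equation}\tag{$\dagger$}
\sigma(x)=0\iff\sigma'(y)=0\qquad\mbox{for all }(x,y)\in W.
\end{equation}

\begin{proof}[Proof of \eqref{c-base}]
By $(\dagger)$ we have $W\cap p^{-1}(A)=W\cap q^{-1}(B)$. So if $U'$ is a neighborhood of $A$, then $U'^\sharp$ is a neighborhood of $B$, and symmetrically. Hence decreasing bases of semi-algebraic neighborhoods of $A$ and $B$ are linked, and the limits of their cohomology groups are $H^k(A)$ and $H^k(B)$. The constant sequences $X\setminus A$ and $Y\setminus B$ are linked as well. Now apply \eqref{t-local}.
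\end{proof}

\section{Remarks on compactifications}
It remains to show that equivalences of open varieties need not come from projective ones. The obstruction is that the minimal model of a fibration may be singular. Restricting an equivalence to the complement of the pluricanonical base locus, as we do below, is an idea of Toda \cite{Toda06}.

\begin{proof}[Proof of \eqref{t-ex}]
Let $A$ be an abelian surface with a polarization of type $(1,2)$ and ${\rm End}(A)=\Z$. It is simple and not isomorphic to its dual $\hat A$. Let $C$ be a smooth projective curve of genus at least $2$, and $\tilde C\to C$ a double cover with branch divisor $R\neq0$. Put
$$X_0=(A\times\tilde C)/\pm1,\qquad Y_0=(\hat A\times\tilde C)/\pm1,$$
and let $U\subset X_0$ and $V\subset Y_0$ be the preimages of $C\setminus R$. They are dual abelian schemes over $C\setminus R$, so $D(U)\simeq D(V)$ by \cite{Mukai87}.

Suppose that smooth projective models $X$ and $Y$ of $U$ and $V$ are derived equivalent, with kernel $P$ and support $W$. The induced maps $f:X\to C$ and $g:Y\to C$ are morphisms.

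\smallskip
\noindent{\bf Step 1:} {\it The base loci.} The singular points of $X_0$ are of type $\frac12(1,1,1)$, hence terminal. The divisor $K_{X_0}$ is the pull back of $K_C+\frac12R$. Fix a large even $m$ and put $H=m(K_C+\frac12R)$. Then $mK_X\sim f^*H+F$ with $F\geq 0$, and $kF$ is the fixed part of $|kmK_X|$ for all $k>0$.

The support of $F$ contains no fiber of $f$, since otherwise $h^0(kmK_X)>h^0(kH)$ for large $k$. Moreover $F\neq0$. Otherwise $K_X$ and $K_{X_0}$ would have the same pull back to a common resolution, and there would be a divisor of discrepancy $\frac12$ over the smooth variety $X$.

Over $C\setminus R$ the map $X\dashrightarrow X_0$ is a morphism, as $U$ contains no complete rational curves. There it is an open immersion away from $\Supp F$. The same statements hold for $Y$ and its fixed divisor $F'$.

By $(\dagger)$, for $(x,y)\in W$ we have $x\in\Supp F$ if and only if $y\in\Supp F'$. Furthermore the linear map $\sigma\mapsto\sigma'$ identifies the two $m$-canonical images. So there is an automorphism $\iota$ of $C$ with $f(x)=\iota(g(y))$ whenever $(x,y)\in W$ and $y\notin\Supp F'$.

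\smallskip
\noindent{\bf Step 2:} {\it For general $y\in Y$, the set $W_y$ is a fiber of $f$.} By Step 1 it is a connected subset of a general fiber $X_c$, disjoint from $F$. Suppose that it is a point. Then $P_y$ is a shifted skyscraper sheaf, and $W$ is generically the graph of a birational map (cf. \cite[4.5, 6.14]{Huybrechts06}). This map respects the fibrations, so $A\cong\hat A$, which is false.

Suppose that $W_y$ is a curve. We may regard $P_y$ as a complex on $U$, pushed forward from a thickened fiber $A\times{\rm Spec}\,\cO_{C,c}/\mathfrak m_c^k$. We translate it by points of $A$ and twist it by points of $\hat A$. Near the origin of $A\times\hat A$ this is a family of complexes with proper support on $X\setminus\Supp F$. By \eqref{l-open} it is induced by a morphism to $Y$.

Since $\dim Y=3<4$, the stabilizer of $P_y$ in $A\times\hat A$ is infinite. As $A$ is simple, only finitely many translations preserve the curve $W_y$. So infinitely many $L\in\hat A$ satisfy $P_y\otimes L\cong P_y$. Let $B$ be the normalization of a component of $W_y$. By the proof of \eqref{l-det}, there is $r>0$ such that $L^r$ is trivial on $B$ for all these $L$. But $\hat A\to\Pic^0(B)$ has finite kernel, because $B$ generates $A$. This is a contradiction, and so $W_y=X_c$.

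\smallskip
\noindent{\bf Step 3:} The fiber product of $f$ and $\iota\circ g$ is flat over $C$ with irreducible generic fiber, so it is irreducible. By Step 2 it is contained in $W$. Take $x\in\Supp F$. Then $W^x$ contains a fiber of $g$, and by Step 1 this fiber lies in $\Supp F'$. We have seen that this is impossible.
\end{proof}

\end{document}
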